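\documentclass[11pt]{article}

\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathbf X}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\textsc{A short proof of local explosion\\ for self-similar growth-fragmentations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A self-similar growth-fragmentation is a system of cells whose sizes vary with time and which divide at random. Bertoin and Stephenson proved that if its index is non-zero and its cumulant is positive then, unless it dies suddenly, any given interval of sizes contains infinitely many cells at some finite time. We give a short and elementary proof of this theorem. We first observe that the mean number of lineages which reach a prescribed size is infinite, because otherwise it would be a power function at whose exponent the cumulant is non-positive. Two embedded Galton--Watson processes and the pigeonhole principle then yield the explosion.
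\end{abstract}

\medskip

\noindent \emph{\textbf{Keywords:} Growth-fragmentation, self-similarity, explosion, stopping line, Galton--Watson process}

\medskip

\noindent \emph{\textbf{AMS subject classifications:}} 60G18, 60G51, 60J80

\section{Introduction}

Imagine a population of cells whose sizes go up and down independently of one another. When the size of a cell drops abruptly, the lost mass may form a daughter cell, which then behaves like her mother. This is a growth-fragmentation in the sense of Bertoin \cite{B17}. It is self-similar with index $\alpha$ if a cell of size $x$ evolves like a magnified cell of size $1$, at a pace multiplied by $x^{\alpha}$. When $\alpha\neq0$, a lineage can thus approach $0$ (if $\alpha<0$) or $\infty$ (if $\alpha>0$) in finite time, and the question arises whether infinitely many cells can come back and gather in a compact subset of $(0,\infty)$. One then speaks of \emph{local explosion}.

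The answer depends on a convex function $\kappa$, the cumulant. By \cite{B17}, there is no local explosion if $\kappa(q)\leq 0$ for some $q>0$. This is the regime in which self-similar Markov trees are constructed, see \cite{BCR}, and \cite{CHQ} for the critical case. Bertoin and Watson \cite{BW16} found the first explosive example, and Bertoin and Stephenson \cite{BS} then proved that local explosion always takes place when $\kappa$ is positive, under a mild condition at $0$. Their proof, the only one we know of, starts by truncating the birth rate, which requires controlling the truncated cumulants and extinction probabilities. It then uses the $L^p$-convergence of two additive martingales, the corresponding changes of measure, a spinal decomposition, and the existence of entrance laws for positive self-similar Markov processes.

The purpose of this note is to prove the theorem of \cite{BS} without any of these tools. We need only a first moment formula, the branching property, and the fact that a supercritical Galton--Watson process may grow to infinity. As in \cite{BW16,BS}, the explosion is produced by lineages which travel towards a boundary and return. The difference is that both journeys are made by Galton--Watson processes whose generations sit at exact sizes in geometric progression. Their durations are then bounded by deterministic geometric series, and the pigeonhole principle takes care of synchronizing the returns.

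Several ingredients are borrowed from the theory of spatial branching processes. Neveu \cite{Neveu} noticed that the particles of a branching Brownian motion stopped at successive levels form a Galton--Watson process, and cells stopped at a given size also appear in \cite{BW20}. Extracting a supercritical Galton--Watson process from a first moment estimate is a classical device for branching random walks, see \cite{Biggins}. Finally, the proof of Proposition \ref{P:mean} adapts an argument from the study of transience of branching Markov chains \cite{GM,Muller}: the mean number of particles stopped at a site, if finite, is a superharmonic function of the starting point.

Section 2 presents the model and ends with the statement of the theorem. In Section 3, we show that the mean number of lineages hitting a size is infinite, and build the Galton--Watson processes. The theorem is proved in Section 4.

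\section{Model, notation, and main result}

Fix $\alpha\neq 0$, $k\geq0$, $\sigma^2\geq 0$, $b\in\R$, and two measures $\Lambda_1,\Lambda_2$ on $(-\infty,0)$ whose sum $\Lambda$ integrates $1\wedge y^2$. Let $\xi$ be the L\'evy process started from $0$, and killed at an independent time $\zeta$ with rate $k$, whose Laplace exponent is
\[\Psi(q)=-k+\frac12\sigma^2q^2+bq+\int_{(-\infty,0)}\big(\e^{qy}-1+q(1-\e^y)\big)\Lambda(\dd y).\]
The identity $\E[\e^{q\xi(t)};\,t<\zeta]=\e^{t\Psi(q)}$ holds for all $t>0$ and $q\in\R$, both sides being possibly infinite when $q<0$; see \cite[Theorem 25.17]{Sato}. The jumps of $\xi$ are given by two independent Poisson point processes with intensities $\Lambda_1$ and $\Lambda_2$. Those of the first kind are called \emph{fertile}.

\subsection{The cell system and its branching property}\label{S:cells}

Under $\pr_x$, a first cell, called Eve, has size $x\e^{\xi(t)}$ at time $t<\zeta$. Whenever a fertile jump $y$ takes the size of a cell from $z$ to $z\e^y$, a daughter of size $z(1-\e^y)$ is born. She evolves and reproduces in the same way, driven by an independent copy of $\xi$. We write $\pr=\pr_1$. Cells are given labels in a countable set, in a way that does not anticipate the future.\footnote{For instance, a daughter born from a jump $y$ can be labelled by the label of her mother, the integer $\lceil 1/|y|\rceil$, and her rank of birth among the sisters who share this integer.}

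A cell $u$ lives during an interval $[\beta_u,\delta_u)$, and $\U(t)$ denotes the set of cells alive at time $t$. The \emph{ancestral path} $\chi_u:[0,\delta_u)\to(0,\infty)$ gives the size of $u$ for $t\geq\beta_u$, and for $t<\beta_u$, the size of the most recent ancestor of $u$ born by time $t$. Its logarithm is c\`adl\`ag and has no positive jumps. At time $t\in[\beta_u,\delta_u)$, the \emph{date} of $u$ is
\[A_u(t)=\int_0^t\chi_u(v)^{-\alpha}\,\dd v<\infty,\]
and the self-similar growth-fragmentation is the multiset of sizes at a given date,
\[\X(s)=\{\!\!\{\chi_u(t):\ t\geq 0,\ u\in\U(t),\ A_u(t)=s\}\!\!\},\qquad s\geq0.\]
From now on, ``time'' always refers to the variable $t$, and ``date'' to the variable $s$. The \emph{scaling property} states that $\pr_x$ is obtained from $\pr$ by multiplying sizes by $x$ and dates by $x^{-\alpha}$.

This is the process studied in \cite{BS}. There, for finite $\Lambda_1$, particles are indexed by the binary tree, and our cells are obtained by merging each particle with its left child. For general $\Lambda_1$, one erases the daughters born from jumps $y\geq-\varepsilon$ together with their progeny, and lets $\varepsilon$ decrease to $0$. Every cell is eventually retained, as it has finitely many ancestors.

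Let $\tau$ be a stopping time on the space of paths; we only use constants and first visits to a point after a fixed time. The associated \emph{line} is the set of cells $u$ such that $\beta_u\leq\tau(\chi_u)<\delta_u$. The size and the date of a member $u$ of the line are those at time $\tau(\chi_u)$. Its \emph{subsystem} consists of $u$ from that time on, its later daughters, and their progeny, with times and dates counted from that point. No other cell $w$ of this subsystem belongs to the line, since $\tau(\chi_w)=\tau(\chi_u)<\beta_w$. Hence the subsystems of distinct members are disjoint.

We shall use the \emph{branching property} in its usual form (see \cite{Jagers,Chauvin}): given everything that lies outside the subsystems of a line, these are independent, and the subsystem of a member of size $z$ has law $\pr_z$. To see this, run Eve until $\tau$, then run each daughter born so far until $\tau$ occurs on her own ancestral path, and so on, generation by generation. Given its ancestors, each cell is halted at a stopping time of its own driving process. By the strong Markov property, the unused parts of the driving processes are independent copies of $\xi$, independent of what has been explored, and cells born later are driven by fresh copies.

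\subsection{The cumulant}

The cumulant is the convex function $\kappa:\R\to(-\infty,\infty]$ given by
\[\kappa(q)=\Psi(q)+c(q),\qquad\text{where}\quad c(q)=\int_{(-\infty,0)}(1-\e^y)^q\,\Lambda_1(\dd y).\]
Note that $\kappa(2)<\infty$. For all $t>0$ and $q\in\R$, we have
\begin{equation}\label{E:moment}
\E\Big[\sum_{u\in\U(t)}\chi_u(t)^q\Big]=\e^{t\kappa(q)}.
\end{equation}
This formula goes back to \cite{B16}; we recall its proof since we allow negative $q$ and infinite values. Let $g_n(t)$ be the contribution of the cells of generation $n$. Then $g_0(t)=\e^{t\Psi(q)}$, so we may assume that $\Psi(q)<\infty$. The compensation formula for the fertile jumps of Eve gives
\[g_{n+1}(t)=c(q)\int_0^t\e^{v\Psi(q)}g_n(t-v)\,\dd v.\]
Thus $g_n(t)=\e^{t\Psi(q)}(tc(q))^n/n!$, and \eqref{E:moment} follows by summing over $n$.

\subsection{Main result}

One says that $\X$ \emph{dies suddenly} if $\U(t)$ is empty for some $t$. Our only hypothesis is
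\begin{equation}\tag{$\mathbf{H}^*$}\label{hyp}
\kappa(q)>0\quad\text{for all }q\in\R.
\end{equation}
In \cite{BS}, it is assumed that $\kappa>0$ on $[0,\infty)$, and that either $\kappa(0^+)=\infty$ or the right-derivative of $\kappa$ at $0$ is negative. These assumptions imply \eqref{hyp}. Indeed, they provide $q_1>0$ with $0<\kappa(q_1)<\kappa(0^+)$. If we had $\kappa(\omega)\leq0$ for some $\omega<0$, convexity would give $\kappa\leq\kappa(q_1)$ on $[\omega,q_1]$, which is absurd. The following statement therefore contains Theorem 2.1 of \cite{BS}.

\begin{theo}\label{T:main}
Assume \eqref{hyp} and $\alpha\neq0$. Almost surely on the event that $\X$ does not die suddenly, the following holds. For all $0<a<a'$, there are random dates $0<s<s'$ such that infinitely many cells stay in $(a,a')$ throughout the interval of dates $[s,s']$. In particular, $\X(s)$ has infinitely many elements in $(a,a')$.
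\end{theo}

\section{Hitting lines and embedded Galton--Watson processes}

Hypothesis \eqref{hyp} is in force in the rest of the paper.

\subsection{Hitting lines have infinite mean}

We first check that Eve can move in both directions.

\begin{lemma}\label{L:moves}
Under $\pr$, each of the following events has positive probability:

\noindent{\rm (i)} Eve reaches the size $y$, for any given $y>1$;

\noindent{\rm (ii)} at time $1$, Eve is alive and smaller than $r$, for any given $r>0$.
\end{lemma}

\begin{proof}
(i) If $-\xi$ were a possibly killed subordinator, say with drift $d\geq0$, we would have $\Psi(1)=-k-d-\int(1-\e^z)\Lambda(\dd z)$, whence $\kappa(1)\leq0$. So $\xi(t)>0$ with positive probability for some $t$. By independence of its increments, $\xi$ exceeds any given level with positive probability, and it cannot jump over that level.

(ii) We have $\Lambda\neq0$, since otherwise $\kappa(0)=-k\leq0$. Hence, given $\zeta>1$, the variable $\xi(1)$ is the sum of a non-trivial compound Poisson variable with negative jumps and of an independent variable. It is therefore unbounded from below.
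\end{proof}

For $y>1$, consider the line associated with the first hitting time of $y$, and let $m(y)$ be the mean number of its members under $\pr$. By scaling, the corresponding mean under $\pr_z$ is $m(y/z)$ for $z<y$. The next result is the key to the proof.

\begin{prop}\label{P:mean}
We have $m(y)=\infty$ for all $y>1$.
\end{prop}

\begin{proof}
Ancestral paths have no positive jumps, so for $y,z>1$, a path started from $1$ hits $y$ before it hits $yz$. The branching property at the hitting line of $y$ gives
\[m(yz)=m(y)m(z).\]
Moreover, $m(y)$ is at least the probability that Eve reaches $y$. By Lemma \ref{L:moves}(i), $m$ is thus positive, and bounded away from $0$ on $(1,2]$.

Suppose that $m$ is finite at some point. Being positive and multiplicative, it is then finite everywhere. The function $x\mapsto\log m(\e^x)$ is additive on $(0,\infty)$ and bounded from below on an interval, hence linear. In other words, $m(y)=y^{-\omega}$ for some $\omega\in\R$. We now apply the branching property at time $1$, and keep only the cells whose ancestral path has stayed below $y$:
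\[y^{-\omega}=m(y)\geq\E\Big[\sum_{u\in\U(1)}\mathbf 1_{\{\sup_{[0,1]}\chi_u<y\}}\Big(\frac{y}{\chi_u(1)}\Big)^{-\omega}\Big].\]
Multiply by $y^\omega$ and let $y\to\infty$. Monotone convergence and \eqref{E:moment} yield $1\geq\e^{\kappa(\omega)}$, which contradicts \eqref{hyp}.
\end{proof}

\subsection{Multiplying along a geometric progression}

We deduce that cells can proliferate while following any geometric progression of sizes, whether increasing or decreasing, with a deterministic control on the dates.

\begin{prop}\label{P:GW}
For every $r>0$, there are constants $K<\infty$ and $p>0$ with the following property. Under $\pr_x$, for any $x>0$, one can select finite families $G_0,G_1,\ldots$ of cells, each cell being taken at a specified time of its life, such that:

\noindent{\rm (i)} the members of $G_n$ have size $xr^n$ and date at most $K\sum_{j=0}^{n-1}(xr^j)^{-\alpha}$;

\noindent{\rm (ii)} their subsystems are disjoint and, given $\#G_n$, independent with law $\pr_{xr^n}$;

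\noindent{\rm (iii)} $(\#G_n)_{n\geq0}$ is a Galton--Watson process which tends to $\infty$ with probability $p$.
\end{prop}

\begin{proof}
Consider the line associated with the stopping time $\tau(f)=\inf\{t\geq1: f(t)=rf(0)\}$, first under $\pr$. With positive probability, Eve has some size $z<r$ at time $1$, by Lemma \ref{L:moves}(ii). The line then contains the hitting line of $r$ in her subsystem, whose conditional mean cardinality is $m(r/z)=\infty$. So the line has infinite mean cardinality. Since each member has a finite date, monotone convergence provides an integer $K$ such that
\[N=\min\big(K,\ \#\{\text{members of the line with date at most }K\}\big)\]
satisfies $\E[N]>1$.

For a system started from any size $x$, call \emph{successors} of Eve the members of the line with date at most $Kx^{-\alpha}$, keeping only the first $K$ labels if there are more. The successors have size $rx$, and by scaling their number is distributed as $N$. Let $G_0$ consist of Eve at time $0$, and let $G_{n+1}$ consist of the successors found in the subsystems of the members of $G_n$. Then (i) holds by construction. By induction, the branching property gives (ii) and shows that $(\#G_n)$ is a Galton--Watson process whose offspring law is that of $N$. This law is bounded with mean greater than $1$, and (iii) follows.
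\end{proof}

\section{Proof of Theorem \ref{T:main}}

Choose $r=2^{1/\alpha}$, so that $r^{-\alpha}=1/2$. Let $(K,p)$ and $(K',p')$ be the constants given by Proposition \ref{P:GW} for the ratios $r$ and $1/r$, respectively. We work under $\pr$, write $(G_n)$ for the families with ratio $r$, and set
\[\Omega_\infty=\{\#G_n\to\infty\},\qquad\text{so that }\pr(\Omega_\infty)=p.\]
The members of $G_n$ have size $r^n$ and date at most $K\sum_{j\geq0}2^{-j}=2K$. We first show that explosion occurs a.s.\ on $\Omega_\infty$.

Fix $0<a<a'$. By Proposition \ref{P:GW} with ratio $(a+a')/2$, some cell takes a size in $(a,a')$ with positive probability. By right-continuity, it then stays in $(a,a')$ during a non-trivial interval of dates. Hence there are rational numbers $s_0,h>0$ such that the event
\[B=\{\text{some cell stays in $(a,a')$ throughout the interval of dates }[s_0,s_0+2h]\}\]
has positive probability.

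In the subsystem of a member $u$ of $G_n$, consider the $n$-th family with ratio $1/r$. It is non-empty with probability at least $p'$. Its members have size $1$, and their dates exceed that of $u$ by at most
\[K'\sum_{j=0}^{n-1}(r^{n-j})^{-\alpha}=K'\sum_{i=1}^{n}2^{-i}\leq K'.\]
Say that $u$ is \emph{successful} if $B$ occurs in the subsystem of one of these members. By Proposition \ref{P:GW}(ii), given $\#G_n$, the members of $G_n$ are successful independently, each with probability at least $\theta=p'\,\pr(B)>0$.

The subsystem of a successful member contains a cell which stays in $(a,a')$ during an interval of dates of length $2h$ inside $[0,T]$, where $T=2K+K'+s_0+2h$. Such an interval covers one of the finitely many intervals
\[J_i=[ih,(i+1)h],\qquad 1\leq i\leq T/h.\]
We stress that neither $\theta$ nor these intervals depend on $n$. Let $V$ be the total number of cells which stay in $(a,a')$ throughout at least one of the $J_i$. Since subsystems are disjoint, $V$ is at least the number of successful members of $G_n$, for every $n$. So for all integers $\ell,j\geq1$, Fatou's lemma gives
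\[\pr\big(\{V\leq\ell\}\cap\Omega_\infty\big)\leq\liminf_{n\to\infty}\pr\big(V\leq\ell,\ \#G_n\geq j\big)\leq\pr\big(\mathrm{Bin}(j,\theta)\leq\ell\big),\]
where $\mathrm{Bin}(j,\theta)$ is a binomial variable. Letting $j\to\infty$, we see that $V=\infty$ a.s.\ on $\Omega_\infty$. By the pigeonhole principle, infinitely many cells then stay in $(a,a')$ throughout one and the same interval $J_i$.

It remains to pass from $\Omega_\infty$ to the event of no sudden death. Let $\mathcal E$ be the event that the conclusion of the theorem holds for all $0<a<a'$. It is unchanged if $a,a',s,s'$ are required to be rational. As $\Omega_\infty$ does not depend on $(a,a')$, we have proved that $\pr(\mathcal E)\geq p$. The event $\mathcal E$ is invariant under scaling, so $\pr_x(\mathcal E)\geq p$ for all $x>0$. Furthermore, if $\mathcal E$ occurs in a subsystem, then it occurs in the whole system. Writing $\mathcal F_n$ for the sigma-field generated by the cells up to time $n$, the branching property thus gives
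\[\pr(\mathcal E\mid\mathcal F_n)\geq p\,\mathbf 1_{\{\U(n)\neq\emptyset\}}.\]
By L\'evy's zero-one law, the left-hand side converges a.s.\ to $\mathbf 1_{\mathcal E}$ as $n\to\infty$. If $\X$ does not die suddenly, the right-hand side equals $p>0$ for all $n$. Therefore $\mathcal E$ holds a.s.\ on that event. \qed

\end{document}
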